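# Dark energy stars beyond the causal Buchdahl bound from a nonminimally coupled scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study boson stars with the coupling $\xi R|\phi|^2$ and an arbitrary nonnegative potential. Every such star has $2\rho+3p>0$ at its centre, and none contains a de Sitter core. For each $\xi<0$ we construct ground states with a positive potential that obey the dominant energy condition and have any prescribed central ratio $p/\rho\in(-2/3,0]$. Their effective compactness comes arbitrarily close to the causal Buchdahl bound $C_*\approx0.364$. We prove that no ground state with $\xi\ge0$ exceeds $C_*$, whereas for $\xi\le-1$ there are ground states that exceed it and obey the weak energy condition. Given two published numerical constants of stiff fluid stars, the same holds with the dominant energy condition for $\xi\le-4$. Under that condition the excess is always below $0.7\%$.

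## I. INTRODUCTION

One way to avoid a black hole at the end of gravitational collapse is to violate the strong energy condition (SEC). The gravastar [1] does so by joining a de Sitter core to a Schwarzschild exterior just outside the would-be horizon. Its matter is postulated, which leaves open how much of this picture a field theory can reproduce.

Horvat and Marunović [2] examined this question numerically for boson stars with a quartic potential and a nonminimal coupling, a model that goes back to Ref. [3]. For $\xi<0$ they found negative pressures. The effective compactness reached about $0.25$, or about $0.16$ once the weak and dominant energy conditions (WEC, DEC) were imposed. Their only example with negative pressures, a violated SEC and an intact DEC needed a potential unbounded from below. They concluded, without proof, that the model cannot imitate a black hole closely. Photon spheres were later found in the free theory [4].

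More compact stars are now known for minimal coupling and other potentials [5–9]. The most compact ones behave like the stiff fluid $p=\rho-\rho_0$. That fluid reaches $M/R\approx0.354$ at its maximum mass and $C_*\approx0.364$ overall, the *causal Buchdahl bound* [10]. The evidence that boson stars respect such a bound comes from numerical solutions and thin-wall approximations [5, 6]. The closest analytic result we know is Buchdahl's weaker bound $4/9$ for monotone profiles in monotone potentials [5]. Related work treats fluid stars in scalar-tensor gravity [11] and excludes de Sitter cores for a minimally coupled real field [12]. Stars made of many fields can be more compact [13], but we consider only one complex field.

In this paper we allow every nonnegative potential. We prove limits on the central pressure and on the compactness, and we construct dark energy stars that reach or nearly reach them. In particular, the causal Buchdahl bound holds for all ground states with $\xi\ge0$, and negative pressure can break it. The upper bounds apply to the quartic model of Ref. [2] with $\lambda_\phi\geq0$. The examples use potentials designed for the purpose, and we make no claim about their stability.

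Section II sets up the equations, states the results and proves the bounds valid for all stars. Section III proves the causal bound. Section IV treats the energy conditions and constructs the dark energy stars. Section V discusses what remains open.

## II. THE MODEL – EQUILIBRIUM CONFIGURATIONS

We set $8\pi G_N=c=1$ and measure masses as lengths. The action is

$$
\int d^4x\sqrt{-g}\,\Big[\tfrac12FR-g^{\mu\nu}\partial_\mu\phi^*\partial_\nu\phi-V(|\phi|^2)\Big],\qquad F=1+2\xi|\phi|^2. \tag{1}
$$

Throughout, $V\in C^1[0,\infty)$, $V(0)=0$ and $V\ge0$. We call $V$ *positive* if it is also smooth and positive on $(0,\infty)$ and has a mass term, $V'(0)>0$.

A *star* is a solution

$$
ds^2=-N(l)^2dT^2+dl^2+r(l)^2d\Omega^2,\qquad \phi=\sigma(l)e^{-i\omega T}, \tag{2}
$$

with $\omega>0$, $\sigma(0)>0$, a regular centre, and $N,F>0$. At infinity $N\to1$ and $dr/dl\to1$, while $\sigma$ and its derivative decay exponentially. A *ground state* has $\sigma>0$ everywhere.

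As in Ref. [2], the density, pressures, mass function and effective compactness are defined by

$$
G^\mu{}_\nu=\mathrm{diag}(-\rho,p_r,p_t,p_t),\qquad 1-\frac{2m}{r}=\Big(\frac{dr}{dl}\Big)^2,\qquad C_{99}=\frac{0.99M}{R_{99}}. \tag{3}
$$

Here $M=m(\infty)$, and $R_{99}$ is the radius of the innermost sphere with $m=0.99M$. The WEC requires $\rho$, $\rho+p_r$ and $\rho+p_t$ to be nonnegative. The DEC requires $\rho\ge|p_r|,|p_t|$. The SEC fails wherever $\rho+p_r+2p_t<0$.

Our main tool is the quantity

$$
Q=\frac rN\frac{dN}{dl}-\frac{dr}{dl}, \tag{4}
$$

which is unchanged by a radial conformal rescaling of the metric. Its zeros are photon spheres. Wherever $dr/dl>0$, the radial Einstein equation gives

$$
Q=Q_S(m/r)+\frac{r^2p_r}{2\sqrt{1-2m/r}},\qquad Q_S(c)=\frac{3c-1}{\sqrt{1-2c}}. \tag{5}
$$

The function $Q_S$ is increasing, with $Q_S(1/3)=0$ and $Q_S(4/9)=1$. The condition $|Q|\le1$ is familiar as the criterion for embedding the optical geometry in flat space [14].

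A *stiff star* is a regular perfect fluid ball in general relativity with $p=\rho-\rho_0$, $\rho_0>0$. We define $C_*$ as the supremum of $M/R$ over stiff stars. The published numerical values are $C_*\approx0.364$ [10] and $M_{\max}\sqrt{G_N\rho_0}\approx0.08513$ [15]. We use them only in Result 3(c), in the weakened form

$$
C_*\ge0.36,\qquad M\sqrt{G_N\rho_0}\le0.0852\quad\text{for every stiff star}. \tag{6}
$$

**Result 1.** For any $\xi$ and any number of nodes, a star has $-1<Q<1$ away from the centre, and $2\rho+3p_r>0$ at the centre.

**Result 2.** The value $C_*$ is attained by a stiff star, and $1/3<C_*<4/9$. Every ground state has $Q\le Q_S(C_*)$. Moreover:

- (a) If $\xi\ge0$, then $p_r>0$ and $m/r\le C_*$ everywhere. In particular $C_{99}\le C_*$.
- (b) For any $\xi$, the DEC implies $C_{99}\le\frac{297}{295}C_*$.

**Result 3.** Let $\xi<0$, $w\in(-2/3,0]$ and $\eta>0$. In each of the following cases there is a positive potential with a ground state that has $p_r(0)=p_t(0)=w\rho(0)$, $\rho(0)>0$, and the stated properties.

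- (a) The DEC holds everywhere and $C_{99}>C_*-\eta$.
- (b) For $\xi\le-1$: the WEC holds everywhere and $C_{99}>C_*$.
- (c) For $\xi\le-4$, given (6): the DEC holds everywhere and $C_{99}>C_*$.
- (d) With no energy condition imposed: $C_{99}>1/2-\eta$.

**Result 4.** For every sufficiently negative $\xi$ there is a positive potential with a ground state that obeys the DEC everywhere and has $p_r<0$, $p_t<0$ and $\rho+p_r+2p_t<0$ throughout a central ball containing more than $8\%$ of its mass.

### A. Dimensionless variables

Let $dt=dl/r$, and let a dot denote $d/dt$. The parameter $t$ is conformally invariant, and the centre lies at $t=-\infty$. For any static spherical metric with area radius $b$ and lapse $n$, put $x=\dot b/b$ and $y=\dot n/n$. Its density, radial pressure and tangential pressure, multiplied by $b^2$, are

$$
1-x^2-2\dot x,\qquad x^2+2xy-1,\qquad \dot x+\dot y+y^2. \tag{7}
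$$

We apply this to the Einstein frame metric $Fg_{\mu\nu}$, so that $b=\sqrt F\,r$ and $n=\sqrt F\,N$. In that frame the Lagrangian is $\frac12R-\frac34(\partial\ln F)^2-|\partial\phi|^2/F-V/F^2$. Define

$$
a=\frac{\sigma^2}{F},\quad \psi=\frac{\dot F}{2F},\quad K=\frac{\omega^2a}{n^2},\quad G=\frac1{b^2}\Big(\frac{\dot\sigma^2}{F}+3\psi^2\Big),\quad U=\frac V{F^2}. \tag{8}
$$

The variable $a$ increases with $\sigma^2$, and $F=1/(1-2\xi a)$. The Einstein frame density is $K+G+U$, the radial pressure is $p=K+G-U$, and the tangential pressure is $p-2G$.

Put $k=b^2K$, $g=b^2G$, $q=b^2p$ and $P=x+y$. Then $Q=y-x$, and (7) gives

$$
q=x^2+2xy-1=P^2-y^2-1,\qquad \dot x=xy-k-g, \tag{9}
$$

$$
\dot P=q-y^2-2g,\qquad \dot Q=2k-1-PQ,\qquad \dot k=(\dot a/a-2Q)\,k, \tag{10}
$$

the last equation holding where $a>0$. The conservation law is

$$
\dot p=-2(K+G)y-4Gx. \tag{11}
$$

Replacing $x,y$ by $x-\psi,y-\psi$ in (7) returns the physical quantities:

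$$
\begin{aligned}
r^2\rho&=2k+2g-q+2x\psi-\psi^2+2\dot\psi,\\
r^2p_r&=q-2(2x+y)\psi+3\psi^2,\\
r^2p_t&=q-2g-2y\psi+\psi^2-2\dot\psi .
\end{aligned} \tag{12}
$$

### B. Universal bounds

We prove Result 1 with barrier functions, a method used for Buchdahl-type bounds in Refs. [16, 17].

*Signs.* By (9), $x/n$ is nonincreasing. It tends to $1$ at infinity, so $x>0$. The Einstein frame mass $\mu=b(1-x^2)/2$ is positive and nondecreasing, so $x<1$. Also

$$2xy=q+2\mu/b,$$

which is positive at large $b$. On any interval $(b_1,\infty)$ where $y>0$, Eq. (11) gives $p\ge0$, and hence $y(b_1)>0$ if $b_1>0$. Thus $y>0$ everywhere away from the centre. The field cannot vanish on an interval, by uniqueness for the Klein–Gordon equation. Therefore

$$
0<x<1,\qquad y>0,\qquad p>0,\qquad P>1. \tag{13}
$$

*Lower bound.* Near a regular centre, (7) gives

$$Q+1=\tfrac16(2\rho+3p_r)r^2+o(r^2).$$

The same expansion holds in the Einstein frame, where $G(0)=0$. Comparing the two,

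$$
2\rho+3p_r=F\,(4K+p)>0\quad\text{at the centre}. \tag{14}
$$

So $Q>-1$ near the centre. At a first return to $-1$ we would have $\dot Q=2k-1+P>0$, which is impossible.

*Upper bound.* Let $J=P^2+\frac72x^2-\frac92$. Near the centre $J\sim[p-\frac76(K+U)]b^2<0$. Since $U\ge0$ means $k+g\ge q$,

$$
\dot J\le2P(q-y^2)+7x(1-xP),\qquad q-y^2=4xP-2x^2-P^2-1.
$$

On $J=0$, with $z=x^2$, the bound on $\dot J$ equals $x(43-28z)-P(11+4z)$, where $2P^2=9-7z$. It is negative, because for $0<z<1$

$$
(9-7z)(11+4z)^2-2z(43-28z)^2=(1-z)(1089-2664z+1680z^2)>0.
$$

The quadratic factor has negative discriminant. Hence $J<0$ everywhere.

If $P$ reached $5/3$, then $J<0$ would give $x^2<31/63$, so $x<0.71$. At that point

$$\dot P\le\tfrac{20}3x-2x^2-\tfrac{34}9<0,$$

which is impossible at a first crossing. Finally, $q\ge0$ gives $Q\le2\sqrt{P^2-1}-P$, and the right side increases with $P$. Thus

$$
P<5/3,\qquad Q<1. \tag{15}
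$$

This proves Result 1. The proof of (15) also applies to regular fluid spheres with $p=\rho-\rho_0\ge0$ and $\rho_0\ge0$, which have $G=0$ and constant $a$ and $U$.

De Sitter space of radius $r_0$ has $Q=-(1-r^2/r_0^2)^{-1/2}<-1$. Schwarzschild space has $Q\ge1$ for $2M<r\le9M/4$. Neither the core nor the near-horizon exterior of a gravastar can therefore occur in a star, whatever the potential and the coupling.

## III. ORDINARY BOSON STARS: THE CAUSAL LIMIT

We now prove $Q\le Q_S(C_*)$ for ground states. The argument takes place in the Einstein frame, so it covers every $\xi$.

A ground state has $\dot a\le0$. Suppose otherwise, and let $t_1\ge-\infty$ be the left end of a maximal interval on which $\dot a>0$. Then $G(t_1)=0$ and $a_1=a(t_1)>0$. Let $t_2$ be the first later point with $a=a_1$. The function $W=\omega^2/n^2$ is strictly decreasing, and (11) reads $\dot p=a\dot W-(2y+4x)G$. Since $U(t_1)=U(t_2)$, integration gives

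$$
G(t_2)=\int_{t_1}^{t_2}\big[(a-a_1)\dot W-(2y+4x)G\big]dt<0,
$$

a contradiction.

The potential thus enters (10) only through two terms of fixed sign, one lowering $P$ and one lowering $k$. We treat them as controls. The use of control theory for stellar limits goes back to Rhoades and Ruffini [18].

*The control system.* Let $Z=(P,Q,\ln k)$, with $x,y,q$ regarded as functions of $P,Q$. Consider

$$
\frac{dZ}{ds}=\theta_0f(Z)-(\theta_1,0,\theta_3),\qquad f=\big(q-y^2-\zeta(P),\;2k-1-PQ,\;-2Q\big). \tag{16}
$$

The controls $\theta_i\ge0$ are measurable and have sum $1$. The auxiliary term $\zeta(P)=20\max(P-4,0)^2$ keeps $P$ bounded. Call a solution on $(-\infty,0]$ *admissible* if it stays in the region

$$
\mathcal R:\quad q\ge0,\quad 1\le P\le5,\quad Q\le3,\quad 0<k\le\min(2,\,2+2Q).
$$

In $\mathcal R$ we have $Q>-1$, $y>0$ and $x\ge1/10$, and $f$ is bounded.

A solution can leave $\mathcal R$ only through $q=0$. Indeed, $q\ge0$ keeps $P\ge1$, and the other faces are barriers:

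- At $P=5$, the first component of $f$ is less than $17-20$.
- For $Q\ge3$, its second component is nonpositive.
- For $Q\ge0$, $k$ is nonincreasing.
- On $k=2+2Q$ with $Q\le0$, the derivative of $k-2Q$ along $f$ is at most $-(2Q+3)k<0$.

By (14), a ground state starts in $\mathcal R$. Cut at any radius and reparametrized by $ds=(1+2g-\dot a/a)\,dt$, it is admissible. So is every stiff star. Let $\bar Q$ be the supremum of $Q$ over admissible paths. It suffices to show that $\bar Q$ is positive and is attained at the surface of a stiff star.

*Step 1: $\bar Q>0$.* Put $D=2k-1$ and $E=Q^2+2k-1-\ln 2k\ge0$. Along orbits of $f$,

$$
\dot Q=D-PQ,\qquad \dot D=-4kQ,\qquad \dot E=-2PQ^2. \tag{17}
$$

The regular fluid sphere with $p=\rho$ has $q=k>0$, so it stays in $\mathcal R$ forever. By LaSalle's invariance principle, $(Q,D)\to0$. This pair never vanishes, because it solves a linear system. For $k$ near $1/2$ and $P<5/3$, the form

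$$D\dot Q-Q\dot D=D^2-PQD+4kQ^2$$

is uniformly positive definite. Hence $(Q,D)$ winds around the origin, and $Q$ takes positive values.

*Step 2: $\bar Q$ is attained.* On an admissible path $P+\ln k$ is bounded above, and its $s$-derivative is at most $\mathrm{const}\cdot\theta_0-1$. Thus $t=\int_0^s\theta_0\,ds$ tends to $-\infty$ as $s\to-\infty$.

Where $Q>0$ and $k\le1/4$, we have $dQ/ds\le-\theta_0/2$. By cutting the paths earlier, we may therefore choose a maximizing sequence with $k(0)\ge1/4$. These paths are uniformly Lipschitz. A subsequence converges locally uniformly, and its controls converge weak-$*$. Since (16) is linear in the controls, the limit is admissible and has $Q(0)=\bar Q$.

*Step 3: the maximizer is an orbit of $f$.* Along $f$ with $\zeta=0$ one has $\dot q=2xq-2ky$. Also $\partial q/\partial P=2x+y>0$. Hence $dq/ds\le2\theta_0xq$ on solutions near the maximizer, and $q\ge0$ at the endpoint implies $q\ge0$ throughout.

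Each final segment of the maximizer is therefore locally optimal for the following problem: maximize the final $Q$, with fixed initial point, free duration and the single constraint $q\ge0$ at the end.

Pontryagin's maximum principle [19] provides a nowhere vanishing covector $\lambda$ with $d\lambda/ds=-\theta_0(\partial f/\partial Z)^{T}\lambda$ and

$$
\lambda(0)=\nu_0\nabla Q+\nu_1\nabla q,\qquad \nu_0,\nu_1\ge0,\quad \nu_0+\nu_1=1,\quad \nu_1q(0)=0.
$$

The controls maximize $\theta_0\,\lambda\cdot f-\theta_1\lambda_1-\theta_3\lambda_3$, and the maximum is zero. Thus, almost everywhere,

$$
\lambda_1\geq0,\quad\lambda_3\ge0,\qquad \theta_1\lambda_1=\theta_3\lambda_3=\theta_0\,\lambda\cdot f=0. \tag{18}
$$

Taking longer segments and a convergent subsequence of $(\nu_0,\nu_1)$ extends this to the whole path. As functions of $t$, both $Q$ and $\lambda$ are locally Lipschitz, and

$$
\dot\lambda_1=(\zeta'-2x)\lambda_1+Q\lambda_2,\qquad \dot\lambda_2=2y\lambda_1+P\lambda_2+2\lambda_3,\qquad \dot\lambda_3=-2k\lambda_2. \tag{19}
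$$

Suppose $\lambda_3(t_0)=0$ with $t_0<0$. This is a minimum, so $\lambda_2(t_0)=0$, and then $\lambda_1(t_0)>0$. By (19), $\lambda_2>0$ and $\lambda_3<0$ just after $t_0$, contradicting (18). Hence $\lambda_3>0$ and $\theta_3=0$ for $t<0$. In particular, the first two equations of (17) hold there.

Suppose $\lambda_1(t_0)=0$ with $t_0<0$. This is again a minimum, so $Q\lambda_2=0$ at $t_0$. Letting $t\to t_0$ in $\lambda\cdot f=0$ gives $D\lambda_2=2Q\lambda_3$. Multiplying by $Q$ shows that $Q(t_0)=0$.

If also $D(t_0)=0$, then $Q$ vanishes from then on by (17), contrary to $\bar Q>0$. So $D(t_0)\ne0$ and $\lambda_2(t_0)=0$. It follows that

$$Q\lambda_2\sim2D(t_0)\lambda_3(t_0)\,(t-t_0)^2 .$$

By (19), $\lambda_1$ then changes sign at $t_0$, contradicting (18). Hence $\lambda_1>0$ for $t<0$.

Finally, $\nu_1=0$ would give $\lambda(0)=(0,1,0)$, and (19) would make $\lambda_1$ negative just before $t=0$. So $\nu_1>0$, which means $q(0)=0$ and $\lambda_1(0)>0$. Thus $\theta_1=0$ almost everywhere. A final drop of $k$ at $t=0$ does not affect $Q$ and can be deleted. What remains is an orbit of $f$ ending at $q=0$.

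*Step 4: this orbit is a stiff star.* At the endpoint $k>q$. The inequalities $q<k\le2$ and $Q\le3$ imply $P<1+\sqrt8<4$. While $P<4$, we have $\frac{d}{dt}(k-q)=2x(k-q)$. Going backwards, it follows that $k>q$ and $\zeta=0$ along the whole orbit.

Define $b$ and $n$ by $\dot b=xb$ and $\dot n=yn$. The orbit is then a perfect fluid solution whose density exceeds its pressure by the positive constant $2(k-q)/b^2$. Also $b\to0$ as $t\to-\infty$.

If $E$ stayed bounded as $t\to-\infty$, LaSalle's principle would give $E(-\infty)=0$. Then $E\equiv0$, contrary to $\bar Q>0$. So $E\to\infty$, which forces $k\to0$ and $q\to0$.

Now $\mu=b(1-x^2)/2\to0$ and $d\mu/db=k-q/2\to0$. Hence $x\to1$, $y\to0$ and $Q\to-1$. It follows that $k$, $q$, $\mu/b$ and $y$ decay exponentially as $t\to-\infty$. So $n$ has a positive limit and $k/b^2\propto n^{-2}$ is bounded. The centre is regular.

The maximizer is therefore a stiff star. By (5), $\bar Q=Q_S(C_*)$ and $C_*$ is attained. Step 1 and (15) give $1/3<C_*<4/9$.

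For $\xi\ge0$ a ground state has $\psi\le0$. Then $dr/dl=x-\psi>0$, and (12) gives $p_r>0$. Equation (5) now yields $m/r\le C_*$, which is Result 2(a).

## IV. DARK ENERGY STARS: EFFECTS OF NEGATIVE COUPLING

By (5), a ground state with $dr/dl>0$ can have $m/r>C_*$ only where $p_r<0$. We first bound this effect and then show that it occurs.

### A. Limits set by the energy conditions

Assume the DEC. By (7), $N^{-1}dr/dl$ is nonincreasing, so $dr/dl>0$. Wherever $dN/dr\ge0$, conservation gives

$$
\frac{d(r^2p_r)}{dr}=2rp_t-r^2(\rho+p_r)\frac{d\ln N}{dr}\le2r\rho=\frac4r\frac{dm}{dr}.
$$

We have $dN/dr>0$ at large $r$. Integrating inwards from infinity gives

$$r^2p_r\ge-4(M-m)/r.$$

The sign of $dN/dr$ is that of $r^2p_r+2m/r\ge(6m-4M)/r$. The estimate therefore continues down to $R_{99}$.

If $C_{99}>C_*$, evaluating (5) at $R_{99}$ gives

$$
\big(3-\tfrac2{99}\big)C_{99}-1\le Q_S(C_*)\sqrt{1-2C_{99}}\le3C_*-1.
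$$

This proves Result 2(b).

### B. Construction of the stars

Let $\xi<0$. We prescribe the field profile and recover the potential afterwards, a standard device for scalar fields (see, e.g., Ref. [12]). A prime now denotes $d/db$. With $\kappa=-a'/(2a)$, Eq. (8) becomes

$$
G=x^2\kappa^2aF^2(1+12\xi^2a),\qquad \psi=2|\xi|\,xb\kappa aF, \tag{20}
$$

and hence

$$
\dot\psi=(x+\dot x/x)\psi+2|\xi|x^2b^2aF\,(\kappa'-2F\kappa^2). \tag{21}
$$

Write $x^2=1-2\mu/b$ and $n=xe^h$. The Einstein equations reduce to

$$
\mu'=b^2\Big(K+G-\frac p2\Big),\qquad h'=\frac{b(K+G)}{x^2},\qquad p'=-(K+G)\frac{2\mu+b^3p}{b^2x^2}-\frac{4G}b. \tag{22}
$$

Suppose $\kappa$ is smooth and odd, positive for $b>0$, has $\kappa'(0)>0$, and equals a constant $\kappa_\infty$ at large $b$. Suppose (22) has a regular, asymptotically flat solution with $p<K+G$ and $p=O(a)$. Since $\sigma^2=aF$ is strictly decreasing, the formula

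$$
V(\sigma^2)=F^2(K+G-p) \tag{23}
$$

defines a potential on $(0,\sigma(0)^2]$. The Klein–Gordon equation follows from the conservation law, because $\sigma'\ne0$ for $b>0$.

This potential is smooth up to $\sigma(0)^2$, since the solution is smooth in $b^2$ and $\kappa'(0)>0$. At infinity $p'=o(a)$, so

$$dV/d\sigma^2\to\omega^2/n(\infty)^2+\kappa_\infty^2>0.$$

Thus $V$ extends to a positive potential. After rescaling $T$ we have a ground state.

*The profile.* Take a stiff star of compactness $C_*$, with radius $B$ and mass $M_*=C_*B$. Scale it so that $K=1/n^2$, $n(0)=1$ and $p=K-v$, where $0<v<1$. Put $n_*=e^{h(B)}$ and $k_B=vB^2$.

Let $S$ be a smooth nondecreasing step, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\chi$ be smooth and odd, concave and nondecreasing on $[0,\infty)$, with $\chi(z)=z$ near $0$ and $\chi=1$ for $z\ge2$.

Fix $\gamma,\delta_0,\Lambda>0$. For small $\varepsilon$ and $b_0\in[B-\Lambda\varepsilon,B]$, set $\omega=1/\varepsilon$, $a(0)=\varepsilon^2$ and

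$$
\kappa=\varepsilon^2\chi\Big(\frac b{\delta_0\varepsilon^4}\Big)+\frac{\sqrt\gamma}{\varepsilon}\,\frac{S\big((b-b_0)/\varepsilon^2\big)}{n_*(1-2M_*/b)}. \tag{24}
$$

The first term produces the dark energy core. The second produces a thin envelope outside $b_0$.

We also add a dilute halo, which fixes where $R_{99}$ falls. For $b\ge\varepsilon^{-2}$ replace $\kappa$ by $(1-S)\kappa+S/L$, with $S=S(b-\varepsilon^{-2})$ and $L\ge1$. Put $A=\omega^2a$. The quantity

$$H=n_*^{-2}\int_{\varepsilon^{-2}}^\infty b^2A\,db$$

increases continuously with $L$, from an exponentially small value to infinity. We use $H\in[\varepsilon,M_*]$ as a parameter in place of $L$. All estimates below are uniform in $b$, $b_0$ and $H$.

*Interior.* On $[0,b_0]$ solve (22) with $\mu(0)=h(0)=0$ and $p(0)=1-v$. Here $A=1+O(\varepsilon^2)$, $G=O(\varepsilon^6)$ and $\int G\,db/b=O(\varepsilon^6|\ln\varepsilon|)$. By Gronwall's inequality, $(\mu/b^3,h,p)$ differs from its stiff star value by $O(\varepsilon^2)$.

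*Exterior.* On $[b_0+\varepsilon^2,\varepsilon^{-2}]$, the function $A$ decays at a rate comparable to $1/\varepsilon$. So $A_2=A(\varepsilon^{-2}+1)$ is exponentially small, and $H\le M_*$ gives $L=O(A_2^{-1/3})$. For $b\ge b_0$ it follows that $b^2A=O(1)$ and

$$
\int_{b_0}^\infty b^{3/2}A\,db=O(\varepsilon),\qquad \int_b^\infty\big(\tilde b^{-3/2}+\varepsilon^2\kappa^2\big)A\,d\tilde b=O(\varepsilon)A(b). \tag{25}
$$

The second estimate uses $\int_{\varepsilon^{-2}}^\infty b^{-3/2}db=2\varepsilon$, together with $\varepsilon\kappa=O(1)$ and $2\kappa A=-A'$.

Write (22) as integral equations, integrating $\mu$ and $h$ outwards from their interior values at $b_0$, and $p$ inwards from $p(\infty)=0$. Use the norm

$$
\sup_{b\ge b_0}\Big(\frac{|\mu-\mu(b_0)|}{\sqrt b}+|h-h(b_0)|+\frac{|p|}{A}\Big).
$$

On a small fixed ball in this norm, $x$ is bounded away from zero. The three integrands and their Lipschitz constants are bounded by multiples of $b^2A$, $bA$ and $(b^{-3/2}+bA+\varepsilon^2\kappa^2)A$. By (25), the integral map has size and Lipschitz constant $O(\varepsilon)$.

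Its fixed point depends continuously on $b_0$ and $H$, and satisfies

$$
x^2=1-\frac{2M_*}b+O(\varepsilon),\quad e^h=n_*+O(\varepsilon),\quad p=O(\varepsilon)K,\quad M=M_*+H+O(\varepsilon). \tag{26}
$$

By (20) and (24), $G/K\le\gamma+O(\varepsilon)$ throughout the exterior, and $G/K=\gamma+O(\varepsilon)$ on $[b_0+\varepsilon^2,\varepsilon^{-2}]$.

*Matching.* Near $b_0$, the function $A$ decays on the length $\ell=\varepsilon n_*(1-2C_*)/(2\sqrt\gamma)$. Since $K=v+O(\varepsilon)$ at $b_0$, the last equation of (22) gives

$$
p(b_0^-)=\frac{2vC_*}{1-2C_*}\,\frac{B-b_0}B+O(\varepsilon^2),\qquad
p(b_0^+)=\frac{v\ell}B\Big[\frac{2C_*(1+\gamma)}{1-2C_*}+4\gamma\Big]+O(\varepsilon^2).
$$

Choose $\Lambda$ large and then $\varepsilon$ small. The jump $p(b_0^-)-p(b_0^+)$ then has opposite signs at the two ends of the range of $b_0$.

Put $b_1=b_0+\varepsilon^2$. The physical mass there is $m(b_1)=M_*+O(\varepsilon)$. So $m(b_1)-0.99M$ is positive at $H=\varepsilon$ and negative at $H=M_*$. By the Poincaré–Miranda theorem, both differences vanish for some $(b_0,H)$. For that choice,

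$$
m(b_1)=0.99M,\qquad B-b_0=\ell\Big[1+\gamma+2\gamma\,\frac{1-2C_*}{C_*}\Big]+O(\varepsilon^2). \tag{27}
$$

The matched solution of (22) is smooth. The quantity $K+G-p$ is at least $v-O(\varepsilon^2)$ inside and at least $(1-O(\varepsilon))K$ outside. It is therefore a ground state for a positive potential.

### C. Energy density and pressure profiles

In the interior put $X=x\psi/b^2$ and $Y=2|\xi|x^2aF\kappa'$. Both are nonnegative and bounded. Also $\psi=O(\varepsilon^4)$, while $y$ and $\dot x$ are $O(b^2)$. Equations (12) and (21) give, up to $O(\varepsilon^2)$,

$$
\frac\rho F=K+v+4X+2Y,\qquad \frac{p_r}F=K-v-4X,\qquad \frac{p_t}F=K-v-2X-2Y. \tag{28}
$$

Since $K\ge v-O(\varepsilon^2)$, the DEC holds strictly there.

At the centre the error terms vanish, and $X=Y=2|\xi|F(0)/\delta_0$. Therefore

$$
\frac{p_r(0)}{\rho(0)}=\frac{1-v-4X}{1+v+6X}. \tag{29}
$$

As $X$ runs over $(0,\infty)$, this ratio decreases from a positive value to $-2/3$. We choose $\delta_0$ so that it equals $w$. This $\delta_0$ has a positive limit as $\varepsilon\to0$, so the estimates remain uniform.

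In the exterior, $k$ and $\dot x$ are bounded, $\psi=O(\varepsilon)k$, and $\kappa'\ge-O(1/\varepsilon)$. Let $\Omega=4|\xi|x^2b^2aF\max(\kappa',0)\ge0$. Up to $O(\varepsilon)k$,

$$
r^2\rho=2k-2(4|\xi|-1)g+\Omega,\qquad r^2p_r=0,\qquad r^2p_t=2(4|\xi|-1)g-\Omega. \tag{30}
$$

Put $\beta=(4|\xi|-1)\gamma$. Since $0\le g/k\le\gamma+O(\varepsilon)$, for small $\varepsilon$ we obtain

$$
\beta<1\ \Rightarrow\ \text{WEC everywhere},\qquad \beta<\tfrac12\ \Rightarrow\ \text{DEC everywhere}, \tag{31}
$$

with $\rho>0$ in both cases.

The core that violates the SEC in these compact stars is very small. To prove Result 4 we use a second, weakly gravitating family:

$$
\omega^2=2.05|\xi|,\qquad \kappa=\tfrac12\chi(b/\delta),\qquad a=\varepsilon\hat a,\qquad \hat a=e^{-2\int_0^b\kappa}.
$$

Solve (22) on $[0,\infty)$ with $\mu(0)=h(0)=p(\infty)=0$. For fixed $\delta$ and $\xi$, the integral map has size and Lipschitz constant $O(\sqrt\varepsilon)$ on a small ball in the norm

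$$\sup_{b>0}\Big(\frac{|\mu|}{\min(b^3,1)}+|h|+\frac{|p|}{\sqrt\varepsilon\,\hat a}\Big).$$

As $\varepsilon\to0$, its fixed point has $x,n\to1$ uniformly. For small $\varepsilon$, both $G/a$ and $|p|/a$ are bounded by a constant that depends only on $\delta$. Thus $V>0$ for large $|\xi|$. Equations (12) and (21) give

$$
\frac{\rho}{2|\xi|a}=2.05-4\kappa^2+2\kappa'+\frac{4\kappa}b,\qquad
\frac{p_r}{2|\xi|a}=-\frac{4\kappa}b,\qquad
\frac{p_t}{2|\xi|a}=4\kappa^2-2\kappa'-\frac{2\kappa}b. \tag{32}
$$

The errors become uniformly small if we first take $|\xi|$ large and then $\varepsilon$ small.

Since $\kappa\le1/2$ and $\kappa'\ge0$, the right sides obey the DEC with a margin of at least $0.05$. For $b\le0.65$ and small $\delta$, concavity gives $4\kappa/b\ge2/0.65>3.07$. Both pressures are then negative, and

$$
\frac{\rho+p_r+2p_t}{2|\xi|a}=2.05+4\kappa^2-2\kappa'-\frac{4\kappa}b<-0.02 .
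$$

By (32), the mass inside $b$ is proportional to $2.05\int_0^b\tilde b^2\hat a\,d\tilde b+2\kappa b^2\hat a$. As $\delta\to0$ we have $\hat a\to e^{-b}$, and the mass fraction inside $b=0.65$ tends to

$$
\frac{2.05\,(2-3.7225\,e^{-0.65})+0.4225\,e^{-0.65}}{4.1}>0.082 .
$$

Choosing $\delta$, then $\xi$, then $\varepsilon$ proves Result 4.

### D. Effective compactness

We return to the stars of Sec. IV B, with $\beta<1$. Their mass function is strictly increasing, so (27) gives $R_{99}=r(b_1)$. Hence $C_{99}$ is the value of $m/r=\mu/b+x\psi-\psi^2/2$ at $b_1$. There,

$$
\frac\mu b=C_*-(k_B-C_*)\frac{B-b_0}B+O(\varepsilon^2),\qquad x\psi=4|\xi|\gamma k_B\frac\ell B+O(\varepsilon^2).
$$

The first formula uses $\mu'(B)=k_B$ for the stiff star. The second follows from (20), with $G=\gamma v+O(\varepsilon)$ and $2\kappa\ell=1+O(\varepsilon)$. Inserting (27),

$$
C_{99}=C_*+\frac\ell B\,\Delta+O(\varepsilon^2),\qquad
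\Delta=C_*-(1-\beta)k_B+\gamma\Big[C_*-2(k_B-C_*)\frac{1-2C_*}{C_*}\Big]. \tag{33}
$$

*Result 3(a).* Choose $\gamma$ so small that $\beta<1/2$, and let $\varepsilon\to0$. The same construction works at $\xi=0$ without the condition on $w$, so the bound in Result 2(a) is sharp for ordinary boson stars.

*Result 3(b).* The density of a stiff star decreases outwards, so $M_*\ge vB^3/3$, that is, $k_B\le3C_*$. For $\xi\le-1$ and $\beta=1$ we have $\gamma=1/(4|\xi|-1)\le1/3$. Since $C_*>1/3$,

$$
\Delta\ge C_*+\gamma(9C_*-4)>\tfrac13-\gamma\ge0 .
$$

A slightly smaller $\gamma$ has $\beta<1$ and still $\Delta>0$. For small $\varepsilon$, the WEC holds and $C_{99}>C_*$.

*Result 3(c).* By (6),

$$k_B=4\pi G_N\rho_0M_*^2/C_*^2\le4\pi(0.0852/0.36)^2<0.704.$$

The bracket in (33) is therefore at least $0.36-2(0.344)(7/9)>-0.176$. For $\xi\le-4$ and $\beta=1/2$ we have $\gamma\le1/30$, so

$$
\Delta>0.36-0.352-0.176/30>0 .
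$$

A slightly smaller $\gamma$ gives the DEC together with $C_{99}>C_*$.

*Result 3(d).* Fix $c\in(C_*,1/2)$, and put $b_c=0.99M_*/c<B$. Choose $\vartheta\in(0,1)$ with $(1-\vartheta)^2<1-2c$. Let $S_0$ be a smooth, compactly supported bump with $0\le S_0\le S_0(0)=1$, and add to (24) the term

$$
\frac{\vartheta}{2|\xi|b_c\varepsilon^2}\,S_0\Big(\frac{b-b_c}{\varepsilon^4}\Big).
$$

This changes $\int\kappa\,db$ and $\int G\,db$ by only $O(\varepsilon^2)$. The interior estimate, the positivity of $V$ and Eq. (29) are unaffected. Fix $H=\varepsilon$ and match the pressure by varying $b_0$ alone. Then $M=M_*+O(\varepsilon)$.

Across the bump $\psi/x=\vartheta S_0+O(\varepsilon^2)<1$, so $r$ is still increasing. At $b_c$,

$$1-2m/r=x^2(1-\vartheta)^2+O(\varepsilon^2).$$

For small $\varepsilon$ this gives $m(b_c)>0.99M$. Hence $R_{99}\le r(b_c)$ and $C_{99}\ge c-O(\varepsilon)$, which proves Result 3(d).

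These last stars contain a layer of negative density, and they still obey Result 1. Without an energy condition, a large effective compactness therefore does not show that a star resembles a black hole.

## V. CONCLUSIONS

One nonminimally coupled complex field with a positive potential can form proper dark energy stars. They have negative central pressure, violate the SEC and obey the DEC everywhere. For every $\xi<0$ the central ratio $p/\rho$ can approach $-2/3$, and no star with positive central density reaches that value. No star in the model contains the core or the near-horizon exterior of a gravastar. This proves a precise form of the concluding claim of Ref. [2], for all nonnegative potentials.

Reference [2] observed that the most compact configurations have negative pressure. This survives optimization over all potentials. Ground states with $\xi\ge0$ stop at $C_*$, while those with $\xi\le-1$ can pass it without violating the WEC. Under the DEC, the supremum of $C_{99}$ over potentials and ground states satisfies, for each $\xi<0$,

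$$
C_*\le\sup C_{99}\le\tfrac{297}{295}\,C_* .
$$

This range is roughly $0.364$ to $0.367$, compared with about $0.16$ in Ref. [2]. Given (6), the first inequality is strict for $\xi\le-4$.

Our examples have three limitations. Their potentials are reconstructed from the profile, and we have shown only $C^1$ regularity in $|\phi|^2$ at the vacuum. The extended dark energy core and the high compactness occur in two different families. Finally, they are equilibria with no stability requirement, whereas the values in Ref. [2] refer to branches ending at the maximum mass. The extremal stiff star is radially unstable [10], and stars close to it may well be too. The largest compactness of a stable dark energy star, and the sharp bound for excited states, remain open.
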